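\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Nielsen Realisation for Limit Groups by Separating Axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hensel and Kielak: every finite extension of a limit group is realised by isometries of a compact locally $\CAT(0)$ space, which can be taken locally $\CAT(-1)$ and at most two-dimensional if the limit group is hyperbolic.

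The proof rests on one local move which, when repeated, pulls a family of axes apart. The move is automatically equivariant, and it applies to axes that cross flats.
\end{abstract}

\maketitle

\section{Introduction}

Nielsen asked whether every finite group of mapping classes of a surface comes from a finite group acting on the surface. Kerckhoff \cite{Ker} showed that it does, and that the action can be made isometric for a hyperbolic metric. The analogue for free groups, with graphs in place of surfaces, is due to Culler, Khramtsov and Zimmermann \cite{Cul,Khr,Zim}.

Hensel and Kielak \cite[Theorem 8.12]{HK} extended this circle of results to limit groups. Say that an isometric action of $H$ on a space $X$ \emph{realises} an extension $1\to A\to G\to H\to1$ if $G$ is isomorphic to the group of all lifts of elements of $H$ to the universal cover of $X$, by an isomorphism that takes $A$ onto the deck group and induces the identity on $H$. The purpose of this article is to give a simpler proof of their theorem.

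\begin{mainthm}
Every extension $1\to A\to G\to H\to 1$, with $A$ a limit group and $H$ finite, is realised on a compact, complete, locally $\CAT(0)$ space $X$. If $A$ is hyperbolic, then $X$ can be chosen locally $\CAT(-1)$ and of dimension at most $2$.
\end{mainthm}

For trivial $H$, the first assertion is due to Alibegovi\'c--Bestvina \cite{AB} and the second to Brown \cite{Bro}.

\smallskip
The proof in \cite{HK} glues spaces along an invariant JSJ decomposition, and so does ours. The obstacle is that an edge group may have different translation lengths in the two adjacent spaces. To overcome it, \cite{HK} uses a lemma asserting that rigid vertex groups are hyperbolic, an equivariant form of Brown's transversality lemma, and a scheme for rescaling the vertex spaces and orienting the edges. We replace these by two observations.

First, axes can be made \emph{disjoint} by pushing their corners into new triangles, treating even and odd vertices alternately (Lemma~\ref{separation}). All corners of one parity are pushed at once, so the symmetry is never broken. Flats along the way do no harm, so it does not matter whether the vertex groups are hyperbolic. Once the axes are disjoint, a collar shortens each of them to any desired length.

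Second, the induction is easier for a stronger statement: the flats can be prescribed, while finitely many other translation lengths are made as large as we like. Every axis to be glued is then too long, and is simply shortened. One gluing argument (Proposition~\ref{blowup}) covers finite and two-ended edge groups, in both the hyperbolic and the non-hyperbolic case.

\smallskip
Several ideas are borrowed. Gaining angle by flattening triangles, and spending it on hyperbolic annuli, are due to Brown. Our push is a symmetric variant of the fins in \cite[Lemma 2.31]{Bro}, and its combinatorics is that of higher block recoding in symbolic dynamics. Versions of Lemma~\ref{axes} appear in \cite[Section 3]{HK}. The tree used for gluing is a form of the tree of cylinders of Guirardel--Levitt \cite{GL1}. Our notion of height is modelled on Sela's analysis lattice \cite{Sel}, and we bound it by embedding into a tower, as in \cite{AB}. A manuscript on shortening axes in $\CAT(0)$ spaces, which we have not seen, is listed in the bibliography of \cite{Del}.

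We use no result of \cite{HK} or \cite{Bro}, and we do not revisit the theorems of \cite{HK} on free products. Besides standard facts on limit groups, the external inputs are Theorems~\ref{accessible}--\ref{JSJ}.

\smallskip
Our references for $\CAT(0)$ spaces and for actions on trees are \cite{BH} and \cite{Ser}. An action is \emph{geometric} if it is isometric, proper and cocompact. A \emph{line} is a bi-infinite geodesic. Trees are subdivided so that actions have no inversions, and the trivial group counts as cyclic.

\section{Complexes with flats}

We work with negatively curved $2$-complexes attached to Euclidean spaces.

\begin{dfn}
Let $\kappa\leq0$. Let $X$ be a locally finite metric simplicial complex with finitely many isometry types of simplices, equipped with a family of pairwise disjoint subcomplexes called \emph{flats}. Assume that each flat is a linearly triangulated Euclidean space of dimension at least $2$. Assume also that every simplex not contained in a flat is a vertex, an edge, or a geodesic triangle in the plane of constant curvature $\kappa$. We call these triangles \emph{curved}.

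The link of a point is then a finite metric graph, whose arcs come from curved triangles, attached at finitely many points to a round sphere if the point lies in a flat. The \emph{angle} between two directions is their distance in the link; it may exceed $\pi$ or be infinite.

We call $X$ a \emph{$\kappa$-complex} if it is simply connected and satisfies
\begin{enumerate}
\item[(L)] every embedded loop in a link that is not contained in the sphere has length at least $2\pi$.
\end{enumerate}
Actions on $\kappa$-complexes are always simplicial and permute the flats.
\end{dfn}

Condition (L) is automatic away from the vertices, so we may subdivide freely. It also implies that antipodal points of a sphere are at distance $\pi$ in the link. Indeed, an embedded excursion from the sphere can be closed up by a spherical arc of length at most $\pi$, and so has length at least $\pi$.

\begin{rmk}[Flattening]\label{flatten}
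Given $\kappa<\kappa'\leq0$, replace each curved triangle by the triangle of curvature $\kappa'$ with the same side lengths. All angles of these triangles strictly increase. So we obtain a $\kappa'$-complex with the same flats, in which no angle between edges has decreased. If one of two distinct edges at a vertex lies in no flat, then every path in the link between them uses an arc of a curved triangle. Their angle therefore strictly increases, unless it is infinite.
\end{rmk}

\begin{lem}\label{cat}
Every $\kappa$-complex $X$ is a complete $\CAT(0)$ space. If it has no flats, then it is $\CAT(\kappa)$ and at most $2$-dimensional. An edge path in $X$ is a geodesic if and only if its angle at each interior vertex is at least $\pi$.
\end{lem}

\begin{proof}
The links are compact and locally $\CAT(1)$, and by (L) they contain no isometrically embedded circle shorter than $2\pi$. So they are $\CAT(1)$ \cite[II.4.16]{BH}. If $\kappa=0$ or there are no flats, then all simplices have curvature $\kappa$, and $X$ is $\CAT(\kappa)$ by Gromov's link condition \cite[II.5.4]{BH}.

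In general, $X$ is a proper geodesic space. In a small ball the shortest paths from the centre are radial, so each geodesic segment consists of finitely many straight pieces. Given a geodesic triangle and two points on it, subdivide so that the sides are edge paths and the points are vertices. Flattening to curvature $0$ gives a $\CAT(0)$ complex $X_0$. A chord of a hyperbolic triangle is no longer than the corresponding chord of its Euclidean comparison triangle, so distances between vertices are at least as large in $X_0$ as in $X$. The three sides keep their lengths, and hence remain geodesics. Thus the $\CAT(0)$ inequality for our two points in $X_0$ implies the one in $X$.

Finally, the tangent cone at a point is the Euclidean cone over its link, so Alexandrov angles are our angles truncated at $\pi$. The last assertion follows, because local geodesics in a $\CAT(0)$ space are geodesics.
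\end{proof}

In a geometric action on a $\CAT(0)$ space, every element of infinite order has an axis \cite[II.6.10]{BH}. We need the following standard complement.

\begin{lem}\label{axes}
Let $\langle a\rangle$ be an infinite cyclic normal subgroup of finite index in a group $M$.
\begin{enumerate}
\item If $M$ acts isometrically on a complete $\CAT(0)$ space and $a$ has an axis, then $M$ preserves some axis of $a$.
\item Two isometric actions of $M$ on $\R$, in which $a$ translates by the same non-zero distance, are conjugate by an isometry.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The axes of $a$ are parametrised by a complete $\CAT(0)$ space, on which the finite group $M/\langle a\rangle$ has a fixed point \cite[II.6.8, II.2.8]{BH}.

(2) Orient both lines in the direction of $a$. In either action, an element of $M$ preserves the orientation exactly when it commutes with $a$. So the diagonal action on $\R^2$ permutes the lines $y=x+c$, acting affinely on $c$ through the finite group $M/\langle a\rangle$. An invariant line is the graph of the required isometry.
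\end{proof}

\section{Separating axes}

In this section $G$ is a group with a torsion-free normal subgroup $A$ of finite index, and $G$ acts geometrically on a $\kappa$-complex $X$ with $\kappa<0$. Then $A$ acts freely, so the stabiliser $A_\ell$ of a line $\ell$ is a cyclic group of translations. If it is non-trivial, we write $|\ell|$ for the translation length of its generators.

\begin{dfn}
A union $\cL$ of finitely many $G$-orbits of lines is \emph{admissible} if no line of $\cL$ lies in a flat, and the groups $A_\ell$, for $\ell\in\cL$, are non-trivial and intersect pairwise trivially.

A vertex of a simplicial line is \emph{slack} if the angle of the line at that vertex is greater than $\pi$.
\end{dfn}

Fix an admissible set $\cL$ and a $G$-invariant function $b$ on $\cL$ with
\[0<b(\ell)<|\ell|.\]

\begin{lem}[Separation]\label{separation}
For some $\kappa'<0$, the group $G$ acts geometrically on a $\kappa'$-complex that has the same flats as $X$ and contains pairwise disjoint simplicial lines $\ell'$, depending equivariantly on $\ell\in\cL$, such that all vertices of $\ell'$ are slack and $|\ell'|>b(\ell)$.
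\end{lem}

\begin{proof}
Subdivide equivariantly so that the lines are edge paths, and colour their vertices black. Subdivide barycentrically, and colour the midpoints of their edges white. Then flatten to curvature $\kappa'=\kappa/2$. The lines remain geodesics. As the flats are disjoint, each line has an edge lying in no flat, and so has a slack vertex by Remark~\ref{flatten}.

Choose $N$ such that every line is translated through exactly $N$ edges by some element of $A$. Then there is a slack vertex among any $N$ consecutive vertices of a line. Moreover,
\begin{equation}\label{overlap}\tag{$*$}
\text{two distinct lines never share a path of $N$ edges.}
\end{equation}
Otherwise each of their stabilisers would contain an element carrying the first vertex of the path to the last, and these two elements would coincide because $A$ acts freely.

\smallskip
\emph{The push.} A \emph{corner} is a path $uvw$ of two edges, taken up to reversal, that lies in at least one of the lines. Pick a colour, and call a corner \emph{active} if its middle vertex has this colour and its angle exceeds $\pi$. By cocompactness there is $0<\eps\leq\pi/3$ such that active corners have angle at least $\pi+\eps$, and any two distinct edges at a vertex make an angle of at least $2\eps$.

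For each active corner $uvw$, however many lines contain it, add one new vertex $v'$ of the same colour as $v$, and two curved triangles $uvv'$ and $wvv'$. Give both triangles the angle $(\pi-\eps)/2$ at $v$, and give their common side $vv'$ the length $t$. Reroute every line containing $uvw$ along $uv'w$.

As $t\to0$, the angles of the triangles at $v'$ tend to $(\pi+\eps)/2$. We fix one value of $t$, so small that all these angles exceed $\pi/2$ and the inequalities $|\ell|>b(\ell)$ persist. The group $G$ acts geometrically on the enlarged complex, which deformation retracts onto the old one. The links change as follows.
\begin{enumerate}
\item The link of $v'$ is an arc of length greater than $\pi$. So $v'$ is slack.
\item The link of a vertex $u$ of the other colour gains only pendant arcs, so (L) persists there. The angle of a line at $u$ does not decrease, and $u$ becomes slack if one of its neighbours on that line has moved.
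\item The link of an old vertex $v$ of the chosen colour gains an arc of length $\pi-\eps$ for each active corner at $v$, joining the two directions of that corner. Distinct new arcs join distinct pairs of directions. Hence an embedded loop using one, two, or at least three new arcs has length at least
\[(\pi-\eps)+(\pi+\eps),\qquad 2(\pi-\eps)+2\eps,\qquad\text{or}\qquad 3(\pi-\eps)\]
respectively, and (L) persists.

A line that still passes through $v$ keeps its angle $\pi$. Indeed, no new arc joins its two directions, so an embedded path between them that uses new arcs has length at least $(\pi-\eps)+2\eps$ or at least $2(\pi-\eps)$.
\end{enumerate}
So we again have a $\kappa'$-complex, and the rerouted lines are geodesics by Lemma~\ref{cat}. Sending each $v'$ back to $v$ identifies every new line with the old one. In particular \eqref{overlap} still holds.

\smallskip
\emph{Iteration.} Push black and white alternately. By (1) and (2), slack vertices stay slack, and two consecutive pushes make the neighbours of every slack vertex slack. After $2N$ pushes all vertices are slack, and from then on each push moves every vertex of its colour.

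Perform $N+1$ further pushes, and suppose that two distinct lines still meet. A common vertex was created by one of the last two pushes. Now a new vertex determines the corner that it came from. So if, just after a push, two lines share a path (possibly a single vertex) whose ends have the colour just pushed, then before that push they shared a path two edges longer, with ends of the other colour. Undoing $N$ pushes in this way gives a shared path of $2N$ edges, contradicting \eqref{overlap}.
\end{proof}

\begin{prop}[Collars]\label{collars}
Let $D>0$. For every $\kappa''<0$ close enough to $0$, the group $G$ acts geometrically on a $\kappa''$-complex $Y$ with the same flats as $X$ and the following structure. It is the union of an invariant $\kappa''$-complex $Y^0$, containing the flats, and pairwise disjoint strips $C_\ell$, depending equivariantly on $\ell\in\cL$. Each $C_\ell$ meets $Y^0$ in one of its two sides. The other, \emph{free}, side
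\begin{enumerate}
\item has angle $\pi$ at each of its points;
\item is at distance at least $D$ from $Y^0$; and
\item is translated through the distance $b(\ell)$ by the generators of $A_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{separation}. The angles at the vertices of the lines $\ell'$ are at least $\pi+\eps$ for some $\eps>0$. Flatten to curvature $\kappa''=-k^2$, and call the result $Y^0$. The bound on the angles still holds, with $\eps$ independent of $k$.

Fix $\ell$ and $h>0$. Along each edge of $\ell'$, of length $s$ say, attach the summit of the Saccheri quadrilateral of curvature $-k^2$ with legs of length $h/k$. Its base meets the legs at right angles, and has the length $\beta$ given by
\[\sinh(ks/2)=\cosh(h)\,\sinh(k\beta/2).\]
Glue consecutive quadrilaterals along their legs, and triangulate each by its two diagonals. This gives $C_\ell$. The bases form the free side, so (1) holds. As $h$ grows from $0$ to $\infty$, the total length of the bases over one period decreases from $|\ell'|$ to $0$. So there is a unique $h$ for which (3) holds. By uniqueness the construction is equivariant.

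Now let $k\to0$. Then $\cosh h\to|\ell'|/b(\ell)>1$. The distance from a summit to the free side is at least $h/k-s$, which tends to infinity; this gives (2). Rescaled to curvature $-1$, the quadrilaterals have bounded legs and area tending to $0$, so their summit angles tend to $\pi/2$. Since the lines $\ell'$ are disjoint, the link of each of their vertices gains exactly one arc. For small $k$ this arc has length at least $\pi-\eps$, and it joins directions at distance at least $\pi+\eps$. Hence (L) holds.
\end{proof}

\section{Blow-ups}

A finitely generated group is a \emph{limit group} if each of its finite subsets is mapped injectively by some homomorphism to a free group. Clearly, finitely generated subgroups of limit groups are limit groups. Limit groups are torsion-free and finitely presented, and their abelian subgroups are finitely generated. Each non-trivial element lies in a unique maximal abelian subgroup, and this subgroup is malnormal. See \cite[Proposition 1.1]{AB} and \cite[Lemma 1.12]{Wil}.

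\begin{convention}
From now on, a \emph{pair} $(G,A)$ consists of a group $G$ and a normal subgroup $A$ of finite index that is a limit group. For a non-trivial maximal abelian subgroup $P$ of $A$, we write $N(P)$ for its normaliser in $G$.
\end{convention}

By malnormality $N(P)\cap A=P$, so $N(P)/P$ is finite. Hence $N(P)$ acts geometrically on a Euclidean space. Indeed, $H^2(N(P)/P;P\otimes\R)=0$, so the translation action of $P$ on $P\otimes\R$ extends to an affine action of $N(P)$, and its finite linear part preserves an inner product.

A \emph{system of flats} is a choice of such a Euclidean space $E_P$ for every non-cyclic $P$, made equivariantly: $G$ acts on the disjoint union of these spaces, with $gE_P=E_{gPg^{-1}}$. One exists, by choosing for conjugacy representatives and inducing. A \emph{model} is a $\kappa$-complex, for some $\kappa<0$, with a geometric action of $G$ and with the given spaces $E_P$ as its flats.

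\begin{dfn}
The pair $(G,A)$ is \emph{stretchable} if the following holds for every system of flats, every $D>0$, and every set $\cQ$ of infinite cyclic maximal abelian subgroups of $A$ that is a union of finitely many $G$-conjugacy classes: there is a model in which the generators of all $Q\in\cQ$ have translation length at least $D$.
\end{dfn}

Call an action of a group on a tree a \emph{cyclic splitting} if the edge stabilisers are cyclic and every non-cyclic abelian subgroup fixes a vertex. The tree is allowed to be a point. If such an action of $A$ is cocompact, then its vertex stabilisers $A_v$ are finitely generated, and so are limit groups.

\begin{prop}[Blow-up]\label{blowup}
Let $G$ act cocompactly on a tree $T$, so that the action of $A$ is a cyclic splitting. If $(G_v,A_v)$ is stretchable for every vertex $v$, then $(G,A)$ is stretchable.
\end{prop}

\begin{proof}
Fix a system of flats, $D$ and $\cQ$. All choices below are made for orbit representatives and transported by $G$.

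A non-cyclic maximal abelian subgroup $P$ fixes no edge, so it fixes a unique vertex $v_P$. Then $N(P)$ fixes $v_P$, and $P\cap A_v$ is cyclic for $v\neq v_P$. So the spaces $E_P$ with $v_P=v$ form a system of flats for $(G_v,A_v)$.

Let $\cP$ consist of the maximal abelian subgroups of $A$ that meet some edge stabiliser non-trivially, together with the members of $\cQ$ that fix a vertex. It is a union of finitely many conjugacy classes. Every $P\in\cP$ fixes a vertex; when $P$ is cyclic, this is because a subgroup of finite index does. Therefore the union $T_P$ of the fixed sets of the non-trivial elements of $P$ is a subtree. An edge $e$ lies in exactly one $T_P$ if $A_e\neq1$, and in none otherwise. For each cyclic $P\in\cP$, choose a line $E_P$ with a geometric action of $N(P)$ in which the generators of $P$ translate by $D$.

\smallskip
\emph{The lines to be glued.} Call $(v,P)$ an \emph{attachment} if $P\in\cP$ and $P_v=P\cap A_v$ is infinite cyclic. There are finitely many orbits of attachments, since each is determined either by $P$ alone, or by $v$ and an edge of $T_P$ at $v$. The stabiliser $M=N(P)\cap G_v$ of an attachment contains $P_v$ as a normal subgroup of finite index. By Lemma~\ref{axes}(1), it preserves an axis $m_{v,P}\subseteq E_P$ of $P_v$. Let $b(v,P)$ be the translation length of the generators of $P_v$ along this axis.

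Each $P_v$ is maximal abelian in $A_v$. So by hypothesis $(G_v,A_v)$ has a model $X_v$ in which, for every attachment $(v,P)$, the generators of $P_v$ have translation length greater than $b(v,P)$. Choose an $M$-invariant axis $\ell_{v,P}\subseteq X_v$ of $P_v$.

For fixed $v$, these axes form an admissible set. Indeed, the stabiliser of $\ell_{v,P}$ in $A_v$ is cyclic and contains $P_v$, so it equals $P_v$. And if $\ell_{v,P}$ lay in a flat $E_R$, then $P_v$ would preserve $E_R$, and so would be a proper subgroup of the abelian group $R\leq A_v$.

\smallskip
\emph{Gluing.} Apply Proposition~\ref{collars} to each $X_v$, with the lengths $b(v,P)$ and a common curvature, to obtain complexes $Y_v\supseteq Y_v^0$. Take the disjoint union of the $Y_v$ and of the lines $E_P$ for cyclic $P\in\cP$. (For non-cyclic $P$, the space $E_P$ is already a flat of $Y^0_{v_P}$.) Form $Y$ as follows.
\begin{itemize}
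\item For each attachment $(v,P)$, glue the free side of its collar to $m_{v,P}$ by an $M$-equivariant isometry. This exists by Lemma~\ref{axes}(2).
\item For each edge $e=vw$ with $A_e=1$, the group $G_e$ is finite. Join a point of $Y_v^0$ fixed by $G_e$ to such a point of $Y_w^0$ by a segment of length $D$.
\end{itemize}
Each $E_P$ receives finitely many $N(P)$-orbits of lines, all with cocompact stabilisers. So after subdivision $Y$ is a simplicial complex on which $G$ acts with finite stabilisers and finitely many orbits of simplices.

The pieces $Y_v^0$ and the lines $E_P$, joined by collars and segments, are arranged along a graph $T'$. This graph arises from $T$ by replacing each $T_P$ with a star joining its vertices to a centre. The centre is $v_P$ if $P$ is non-cyclic, and a new vertex otherwise. As the $T_P$ are edge-disjoint subtrees, $T'$ is a tree. Hence $Y$ is simply connected.

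The gluing adds to the links only isolated points, and arcs of length $\pi$ between directions at distance at least $\pi$. So (L) holds, and $Y$ is a model.

\smallskip
\emph{Lengths.} Let $q$ generate $Q\in\cQ$. If $q$ fixes a vertex of $T$, then $Q\in\cP$. The line $E_Q$ is a geodesic of $Y$ by Lemma~\ref{cat}, so $q$ has translation length $D$.

Otherwise $q$ is hyperbolic on $T$. It is then hyperbolic on $T'$, because the vertex stabilisers of $T'$ in $A$ fix vertices of $T$. For $y\in Y_v^0$, every path from $y$ to $q^ny$ thus crosses at least $n$ collars or segments, and has length at least $nD$. So the translation length of $q$ is at least $D$.
\end{proof}

\section{Nielsen realisation for limit groups}

We now state the four theorems on which the induction relies.

\begin{thm}[Stallings \cite{Sta}, Dunwoody \cite{Dun}]\label{accessible}
A finitely presented group acts cocompactly on a tree with finite edge stabilisers, and with vertex stabilisers that are finite or one-ended.
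\end{thm}

\begin{thm}[Kerckhoff \cite{Ker}]\label{surface}
If a group $G$ has a normal subgroup $A$ of finite index that is the fundamental group of a closed hyperbolic surface, then $G$ acts geometrically on the hyperbolic plane.
\end{thm}

To obtain this form, pass to the orientable double cover if necessary, realise the image of $G$ in $\Out(A)$ by isometries of a hyperbolic metric, and lift to the plane. The group $G$ acts through its map to $\Aut(A)$, which has finite kernel.

\begin{thm}[Kharlampovich--Myasnikov \cite{KM}; see {\cite[Remark 1.14, Theorem 1.15]{Wil}}]\label{tower}
Every limit group embeds in the last term of a sequence of limit groups $\Gamma_0,\dots,\Gamma_n$, where $\Gamma_0$ is free and
\[\Gamma_{i+1}=\Gamma_i\ast_{C_i}(C_i\times\Z^{r_i})\]
for some infinite cyclic maximal abelian subgroup $C_i$ of $\Gamma_i$.
\end{thm}

\begin{thm}[Guirardel--Levitt \cite{GL2}]\label{JSJ}
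A one-ended non-abelian limit group $A$ has a cocompact cyclic splitting $T$ such that
\begin{enumerate}
\item the action of $A$ on $T$ extends to $\Aut(A)$; and
\item every vertex stabiliser is abelian, or is the fundamental group of a compact hyperbolic surface (possibly with boundary), or fixes a vertex in every cyclic splitting of $A$.
\end{enumerate}
\end{thm}

This is the canonical JSJ tree over virtually cyclic subgroups, relative to parabolic subgroups, from Theorem 8 in the introduction of \cite{GL2}; compare \cite[Theorem 5]{GL1}. That theorem applies because $A$ is torsion-free and hyperbolic relative to its non-cyclic maximal abelian subgroups \cite{Ali,Dah}.

\begin{dfn}
A group has \emph{height $0$} if it is abelian, free, or the fundamental group of a closed hyperbolic surface. It has \emph{height at most $n$}, for $n\geq1$, if it has a cyclic splitting whose vertex stabilisers have height at most $n-1$.
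\end{dfn}

By induction, having height at most $n$ passes to subgroups.

\begin{lem}\label{height}
Every limit group has finite height.
\end{lem}

\begin{proof}
By Theorem~\ref{tower} it suffices to check that the Bass--Serre tree of $\Gamma_i\ast_{C_i}(C_i\times\Z^{r_i})$ is a cyclic splitting. As $C_i$ is malnormal in $\Gamma_i$, no non-trivial element fixes a path of three edges. An abelian subgroup is finitely generated, so if it fixes no vertex then it acts by translations on a line of the tree. This action is faithful, so the subgroup is cyclic.
\end{proof}

\begin{prop}\label{all}
Every pair $(G,A)$ is stretchable.
\end{prop}

\begin{proof}
We use induction on the height $n$ of $A$. Apply Theorem~\ref{accessible} to $G$. The resulting action of $A$ has trivial edge stabilisers, and is a cyclic splitting because non-cyclic abelian subgroups are one-ended. Its vertex stabilisers have height at most $n$. By Proposition~\ref{blowup}, we may therefore assume that $A$ is trivial or one-ended.

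If $A$ is trivial, a point is a model. If $A$ is abelian and one-ended, then $E_A$ is a model. In both cases $\cQ$ is empty. If $A$ is a closed hyperbolic surface group, take the plane from Theorem~\ref{surface} with an invariant geodesic triangulation, and multiply its metric by a large constant. This settles the case $n=0$.

Now let $n\geq1$, and let $A$ be one-ended and non-abelian. The group $G$ acts on the tree of Theorem~\ref{JSJ} through the conjugation map $G\to\Aut(A)$. Each vertex stabiliser $A_v$ either has height $0$, or fixes a vertex of the splitting which shows that $A$ has height at most $n$. Either way $A_v$ has height at most $n-1$. The same holds at any vertices added to avoid inversions, where $A_v$ is cyclic. The inductive hypothesis and Proposition~\ref{blowup} complete the proof.
\end{proof}

\begin{thm}\label{main}
Every extension $1\to A\to G\to H\to 1$, with $A$ a limit group and $H$ finite, is realised on a compact, complete, locally $\CAT(0)$ space $X$. If $A$ is hyperbolic, then $X$ can be chosen locally $\CAT(-1)$ and of dimension at most $2$.
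\end{thm}

\begin{proof}
Choose a system of flats, and let $Y$ be a model given by Proposition~\ref{all}. To make the action faithful, pick a vertex $y$ and attach, for each $g\in G$, a new edge of length $1$ by one end at $gy$. The result, still called $Y$, is again a model, and $G$ permutes the new edges freely.

The group $A$ acts freely and geometrically on $Y$. By Lemma~\ref{cat}, the quotient $X=Y/A$ is compact, complete and locally $\CAT(0)$, with universal cover $Y$ and deck group $A$. The group $H=G/A$ acts faithfully on $X$ by isometries, and the lifts of its elements are exactly the elements of $G$. So $X$ realises the extension.

If $A$ is hyperbolic, it contains no $\Z^2$, and $Y$ has no flats. By Lemma~\ref{cat}, $Y$ is then at most $2$-dimensional and $\CAT(\kappa)$ for some $\kappa<0$. Rescaling makes $X$ locally $\CAT(-1)$.
\end{proof}

\end{document}
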